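\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\rot}{rot}
\newcommand{\w}[1]{\mathsf{#1}}

\title{Complexity of Turn-Regular Orthogonal and Switch-Regular Upward
  Graph Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that it is NP-complete to decide whether a biconnected plane
  graph has a turn-regular orthogonal representation without bends, even
  if every face has at most nine vertices.  This is tight, as the
  problem is known to be polynomial for eight.  Testing a digraph for a
  switch-regular upward embedding is NP-complete as well, with a sharp
  threshold between six and eight switches per face.  In contrast, if
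  bends are allowed, every biconnected planar graph of maximum degree~4
  has a turn-regular representation, which answers a question of Bekos
  et al.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Orthogonal drawings of planar graphs are usually computed in two steps.
One first chooses an \emph{orthogonal representation}, which fixes the
angles and the bends, and then assigns coordinates.  For a given
embedding, Tamassia~\cite{t87} showed that a representation with the
fewest bends can be found by a flow computation, whereas the problem is
NP-hard if the embedding may be chosen~\cite{gt01}.  The second step is
hard even though the shape is fixed: finding a drawing of minimum area
for a given representation is NP-hard~\cite{p01}.  Bridgeman et
al.~\cite{bddltv00} traced this difficulty to pairs of reflex corners
that point at each other across a face, so-called \emph{kitty corners}.
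A representation without such a pair is \emph{turn-regular}, and a
minimum-area drawing of it can be computed in linear time.

Turn-regularity is the orthogonal counterpart of \emph{switch-regularity},
a condition on the faces of upward planar drawings that Di Battista and
Liotta~\cite{dl98} introduced for checking such drawings.  Here, too, the
unrestricted problem is a flow problem once the embedding is
fixed~\cite{bdlm94}.  Binucci et al.~\cite{bddr11} showed how to test
directed trees for a switch-regular upward embedding.  To our knowledge,
the complexity for general digraphs has not been determined.

Bekos et al.~\cite{bbddgkpr22} asked which graphs have a turn-regular
representation in the first place.  They characterized the trees that do.
They also proved existence for biconnected planar graphs of maximum
degree~3 and for Hamiltonian planar graphs of maximum degree~4.  For
arbitrary biconnected planar graphs of maximum degree~4, they could make
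all inner faces turn-regular, and they left open whether the outer face
can be included.  For representations without bends, they gave an
$O(n^{1.5})$-time test for biconnected plane graphs whose faces have at
most eight vertices.  The complexity for larger faces remained open.

\paragraph{Contribution and Outline.}

We settle these three questions.  In Section~\ref{sec:complexity} we show
that the test of Bekos et al.\ is best possible unless
$\mathrm{P}=\mathrm{NP}$: with faces of up to nine vertices, the problem
is NP-complete.  As a consequence, the minimum number of bends in a
turn-regular representation cannot be approximated.  We then show that
switch-regularity can be tested in polynomial time if every face has at
most six switches, and that it is NP-complete with eight.  Both hardness
results hold for fixed and for variable embeddings.

The reductions build on the idea with which Bläsius, Brückner, and
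Rutter~\cite{bbr14} proved bend minimization in the Kandinsky model to be
hard.  They showed that the planar flow problem behind orthogonal drawings
becomes NP-hard once some edges must carry exactly one unit, in a
direction of our choice.  Hardness then carries over to a drawing model
that can imitate such a \emph{1-edge} and leave the rest of the flow
unconstrained.  We show that two regular faces can imitate a 1-edge.  The
rest of the flow is spread over faces in which regularity can always be
achieved.

In Section~\ref{sec:existence} we prove that every biconnected planar
graph of maximum degree~4 has a turn-regular representation.  Like the
construction of Bekos et al.\ for inner faces, ours winds the drawing up
along an $st$-ordering.  The new step is to use an entire non-separating
cycle as the start of the ordering, which keeps the winding away from the
outer face.

\section{Preliminaries}
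\label{sec:preliminaries}

A graph is \emph{plane} if its rotation system and its outer face are
given.  We write \emph{4-planar} and \emph{4-plane} if, in addition to
being planar or plane, it has maximum degree at most~4.  All graphs that
we draw are biconnected.

\subsection{Turn-Regular Representations}

A \emph{corner} of a face in an orthogonal drawing is an angle of the face
at a vertex or at a bend.  It is \emph{convex}, \emph{flat}, or
\emph{reflex} if it measures $90^\circ$, $180^\circ$, or $270^\circ$, and
its \emph{turn} is then $1$, $0$, or $-1$.  An \emph{orthogonal
representation} assigns a turn to every angle at a vertex and a sequence
of bends to every edge, where each bend is convex in one incident face and
reflex in the other.  It must satisfy two conditions.
\begin{compactenum}[(R1)]
\item The turns around each vertex $v$ sum to $2\deg(v)-4$.
\item The turns in each inner face sum to $4$, and those in the outer face
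  sum to $-4$.
\end{compactenum}
Tamassia~\cite{t87} proved that these are exactly the assignments that
come from planar orthogonal drawings.  A representation without bends is
\emph{rectilinear}.  We often use that a degree-4 vertex has four convex
corners, that a degree-3 vertex has one flat and two convex corners, and
that an inner face with only four corners has four convex ones.

Two reflex corners of a face split its boundary into two paths.  They are
\emph{kitty corners} if the turns strictly between them sum to~$3$ on one
of these paths.  (In~\cite{bddltv00,bbddgkpr22} the first of the two
corners is included in the sum, which is then required to be~$2$.)  In an
inner face the sums on the two paths add up to~$6$.  A face is
\emph{turn-regular} if it has no kitty corners, and a representation is
turn-regular if all its faces are.  We write $\w{C}$ and $\w{R}$ for
convex and reflex corners.

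\begin{lemma}
  \label{lem:small-face}
  An inner face with at most nine corners has kitty corners if and only if
  its non-flat corners form the cyclic sequence $\w{RCCCRCCC}$.
\end{lemma}
\begin{proof}
  In this sequence the two reflex corners are kitty corners.  Conversely,
  both paths between two kitty corners have sum~$3$, so each contains at
  least three convex corners.  This accounts for eight corners.  By~(R2)
  the number of non-flat corners is even, so there are no others.
\end{proof}

\subsection{Switch-Regular Embeddings}

Let $D$ be an acyclic plane digraph that is \emph{bimodal}, i.e., the
incoming edges at each vertex are consecutive.  A \emph{switch} of a face
is an angle of the face whose two edges both enter or both leave its
vertex.  In an upward planar drawing every switch is either \emph{small}
($\w{S}$, less than $180^\circ$) or \emph{large} ($\w{L}$).  Bertolazzi et
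al.~\cite{bdlm94} proved that a labeling of the switches comes from such a
drawing of $D$ if and only if the following holds.
\begin{compactenum}[(U1)]
\item Each source and each sink has exactly one large switch, and the
  other vertices have none.
\item The number of small switches minus the number of large switches is
  $2$ in each inner face and $-2$ in the outer face.
\end{compactenum}
We call such a labeling an \emph{upward embedding}.  An inner face is
\emph{switch-regular} if its cyclic sequence of labels has at most one
maximal run of two or more $\w{S}$.  The outer face is switch-regular if
it has no two consecutive $\w{S}$.  An upward embedding is switch-regular
if all its faces are~\cite{dl98,bddr11}.

Every face has an even number of switches.  An inner face with at most
four switches is always switch-regular.  One with six switches has two
large ones, and it fails to be switch-regular exactly if they are
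opposite, as in $\w{LSSLSS}$.

\subsection{Subdivisions of 3-Connected Graphs}

Let $H$ be a subdivision of a simple 3-connected graph, and call the paths
that replace the original edges \emph{links}.  An \emph{ear} is a new path
between two points of $H$ that do not lie on a common link, where an end
in the interior of an edge subdivides that edge.  Adding an ear again
yields a subdivision of a simple 3-connected graph~\cite{bg69}.  A
rectangular grid graph with at least three rows and three columns of
vertices is such a subdivision.  If $H$ is planar, its embedding is unique
up to reflection and the choice of the outer face.

\section{Complexity}
\label{sec:complexity}

An instance of \textsc{Orthogonal 01-Embeddability} is a 4-plane graph
whose edges are partitioned into 0-edges and 1-edges.  The question is
whether it has an orthogonal representation in which every $i$-edge has
exactly $i$ bends.  We use the following result.

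\begin{theorem}[Bläsius, Brückner, Rutter~{\cite[Theorems 1--3]{bbr14}}]
  \label{thm:bbr}
  \textsc{Orthogonal 01-Embeddability} is NP-hard, even for biconnected
  4-plane graphs without prescribed angles.
\end{theorem}

We first bring the flow version of this problem, which is also pointed out
in~\cite{bbr14}, into a normal form.  We then reduce the normal form to
both regularity problems.

\subsection{Planar Unit Circulation}
\label{sec:circulation}

A \emph{unit network} is a connected plane directed multigraph without
loops in which every edge has one of three types.  A \emph{free edge}
admits the flow values $-1,0,1$, a \emph{pump} admits only the value~$1$,
and a \emph{1-edge} admits the values $-1$ and $1$.  A negative value
stands for flow against the direction of the edge.  A \emph{circulation}
gives each edge an admissible value such that flow is conserved at every
node.  \textsc{Planar Unit Circulation} asks whether a circulation exists.

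\begin{lemma}
  \label{lem:circulation}
  \textsc{Planar Unit Circulation} is NP-hard for networks in which every
  node has degree $2$ or $3$.
\end{lemma}
\begin{proof}
  Let $G$ be an instance as in Theorem~\ref{thm:bbr}, with $n$ vertices.
  Create a node for each vertex and each face of $G$.  For every angle,
  add a free edge from its face to its vertex; its value is the turn of
  the angle.  For every 1-edge of $G$, add a 1-edge from one incident face
  to the other; its value is the turn of the bend in the first face.  This
  network is plane and connected.  Conditions (R1) and (R2) prescribe the
  net outflow of every node, and by Euler's formula the prescribed values
  sum to~$0$.  Thus $G$ is a yes-instance if and only if there is an
  admissible flow with these net outflows.

  Take a spanning tree of the network and the unique flow on this tree
  that has the prescribed net outflows, ignoring the edge types.  Its
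  values are integers of absolute value $O(n)$.  Whenever it sends $k>0$
  units from $X$ to $Y$ along a tree edge, add $k$ pumps from $Y$ to $X$
  parallel to this edge.  A flow on the old edges has the prescribed net
  outflows if and only if it forms a circulation together with the pumps.

  It remains to reduce the degrees.  Replace each node of degree $d\ge5$
  by $d$ concentric cycles of length $d$, joined by $d$ radial paths, and
  attach the old edges in their cyclic order to the outermost cycle.  All
  new edges are free.  Conservation at the new nodes implies conservation
  at the old node.  Conversely, if flow is conserved at the old node, pair
  each entering unit with a leaving unit.  Route the $i$th pair inwards on
  one radial path, along the $i$th cycle, and outwards on the other radial
  path.  These routes are edge-disjoint.  Finally, replace each node of
  degree~4 by a 4-cycle of free edges.  A single pair can be routed along
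  this cycle.  If there are two pairs, we can choose them such that each
  needs only one edge of the cycle.
\end{proof}

Both reductions lay out a plane network of maximum degree at most~4 in the
same way.  Compute an orthogonal grid drawing of polynomial size that
respects the embedding~\cite{t87} (subdividing parallel edges
temporarily), and scale it by a constant of at least~4.  Take a rectangle
that contains the drawing with a margin of~5, and center a unit square,
called a \emph{cell}, at each of its integer points.  The corners and
sides of the cells form a grid graph.  A side is \emph{active} if the
drawing crosses it.  A cell is a \emph{node cell} if its center is a node,
a \emph{wire cell} if its center is an interior point of an edge, and
\emph{idle} otherwise.  A wire cell has exactly two active sides.  It is
\emph{straight} if they are opposite.

\subsection{Turn-Regular Rectilinear Representations}
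\label{sec:turn-regular}

We are going to subdivide the active sides, so that the turns at the
subdivision vertices describe a flow between the cells.  This takes three
gadgets.  The filter lets kitty corners detect a 1-edge without flow, the
pump cell enforces one unit of flow, and the frame makes the outer face
small.

\subsubsection{Gadget Constructions}

\paragraph{Filter}

We temporarily allow a fourth edge type: a \emph{wide edge} admits all
integers from $-2$ to~$2$.  The \emph{filter} replaces a 1-edge from $X$
to $Y$ by six new nodes $A,K,P,Q,K',A'$ and the following edges; see
Figure~\ref{fig:gadgets}a.
\begin{compactitem}
\item Free edges $XA$, $A'Y$, $QK$, $QK'$, $KP$, and $K'P$.
\item Pumps $AK$, $A'K'$, and $PQ$.
\item Wide edges $KA$ and $K'A'$.
\end{compactitem}
The embedding is such that the cyclic order at $K$ is: pump, edge to $P$,
edge from $Q$, wide edge.  At $K'$ it is the mirror image.  We call $K$ or
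$K'$ \emph{critical} for a flow if it receives one unit from $Q$ and sends
one unit to $P$.

\begin{figure}
  \centering
  \begin{tikzpicture}[>=latex,scale=0.92,
      nd/.style={circle,draw,inner sep=0pt,minimum size=5mm,font=\small},
      pt/.style={circle,fill,inner sep=1.2pt}]
    \node[nd] (X) at (0,0) {$X$};     \node[nd] (A) at (1.1,0) {$A$};
    \node[nd] (K) at (2.6,0) {$K$};   \node[nd] (P) at (3.7,1) {$P$};
    \node[nd] (Q) at (3.7,-1) {$Q$};  \node[nd] (KK) at (4.8,0) {$K'$};
    \node[nd] (AA) at (6.3,0) {$A'$}; \node[nd] (Y) at (7.4,0) {$Y$};
    \draw[->] (X) -- (A);  \draw[->] (AA) -- (Y);
    \draw[->] (Q) -- node[below left] {$x$} (K);
    \draw[->] (Q) -- node[below right] {$x'$} (KK);
    \draw[->] (K) -- node[above left] {$y$} (P);
    \draw[->] (KK) -- node[above right] {$y'$} (P);
    \draw[->,very thick] (P) -- (Q);
    \draw[->,very thick] (A) to[bend left=35] (K);
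    \draw[->,very thick] (AA) to[bend right=35] (KK);
    \draw[->,double] (K) to[bend left=35] (A);
    \draw[->,double] (KK) to[bend right=35] (AA);
    \node at (3.7,-2.1) {(a)};
    \begin{scope}[shift={(8.6,-1.2)}]
      \draw (0,0) rectangle (3.6,2.4);
      \foreach \p in {(0,0),(3.6,0),(0,2.4),(3.6,2.4)} \node[pt] at \p {};
      \node[pt,label=above:$a$] (a) at (1,2.4) {};
      \node[pt,label=above:$a'$] (aa) at (2,2.4) {};
      \node[pt,label=below:$b$] (b) at (1,0) {};
      \node[pt,label=below:$b'$] (bb) at (2,0) {};
      \node[pt,label=left:$c$] (c) at (1,1.2) {};
      \node[pt,label=above right:$d$] (d) at (2,1.7) {};
      \node[pt,label=below right:$d'$] (dd) at (2,0.7) {};
      \node[pt,label=right:$r$] (r) at (2.7,1.2) {};
      \node[pt,label=left:$w$] at (0,1.2) {};
      \node[pt,label=right:$z$] at (3.6,1.2) {};
      \draw (a) -- (c) -- (b) (aa) -- (d) -- (r) -- (dd) -- (bb)
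            (d) -- (c) -- (dd);
      \node at (1.8,-0.9) {(b)};
    \end{scope}
  \end{tikzpicture}
  \caption{(a)~The filter.  Pumps are bold and wide edges are doubled.
    (b)~A pump cell that sends one unit from west to east.}
  \label{fig:gadgets}
\end{figure}

\begin{lemma}
  \label{lem:filter}
  If flow is conserved at the six nodes of a filter, then $XA$ and $A'Y$
  carry the same value.  If this value is $0$, then $K$ or $K'$ is
  critical.  Each of the values $-1$ and $1$ can be realized such that
  each wide edge carries $0$ or~$2$.
\end{lemma}
\begin{proof}
  Let $x,x',y,y'$ be the values on $QK$, $QK'$, $KP$, $K'P$.  Conservation
  at $Q$ and $P$ means $x+x'=y+y'=1$, so all four values lie in $\{0,1\}$.
  Conservation at the other four nodes means that the wide edges carry
  $1+x-y$ and $1-x+y$, and that $XA$ and $A'Y$ both carry $y-x$.  If
  $y-x=0$, then $x=y=1$ or $x'=y'=1$.  The two choices with $x\neq y$ give
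  the last claim.
\end{proof}

The filter turns around the splitter and merger of~\cite{bbr14}.  There a
1-edge synchronizes two 0/1 values, whereas here two synchronized 0/1
values produce a 1-edge.

\paragraph{Pump Cell}

Consider a straight wire cell that is to send one unit from west to east;
the other three directions are obtained by rotation.  Let its west and
east sides be subdivided by $w$ and $z$, and let the cells to its north
and south be idle.  Subdivide the north side by $a,a'$ and the south side
by $b,b'$, both from west to east.  Inside the cell, add the paths $acb$
and $a'drd'b'$ and the edges $cd$ and $cd'$; see
Figure~\ref{fig:gadgets}b.  This splits the cell into three faces with
four vertices, a west face with six vertices, and an east face with eight
vertices.

\begin{lemma}
  \label{lem:pump}
  Assume that all grid vertices of a pump cell and of its two idle
  neighbors have degree~4, and that these neighbors contain no other
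  subdivision vertices.  There is exactly one assignment of turns to the
  faces in these three cells that satisfies (R2) for inner faces and is
  compatible with (R1).  In it, $w$ is reflex in the west face, $z$ is
  convex in the east face, and each face has at most one reflex corner.
\end{lemma}
\begin{proof}
  In the northern neighbor the four grid vertices already contribute
  turn~$4$.  The vertices $a$ and $a'$ have degree~3 and cannot be reflex,
  so they are flat there and convex in their other faces.  The same holds
  for $b$ and $b'$.  The three faces with four vertices have only convex
  corners.  Hence $d$ and $d'$ are flat in the east face and $r$ is reflex
  in it.  As $c$ has degree~4, the west face has five convex corners
  besides $w$, so $w$ is reflex.  In the east face the turns other than
  that of $z$ sum to~$3$, so $z$ is convex.  These values satisfy (R1) and
  (R2).
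\end{proof}

\paragraph{Frame}

The outer face of the grid graph is large.  We shrink it by adding
rectangles.

\begin{lemma}
  \label{lem:frame}
  The standard drawing of a grid graph with at least three rows and
  columns can be extended in polynomial time, by adding ears in the outer
  face, to a drawing without bends in which every new inner face is a
  rectangle with at most nine vertices and the outer boundary is a
  rectangle with at most eight vertices.
\end{lemma}
\begin{proof}
  The outer boundary will always be a rectangle whose four corners have
  degree~2 and whose other vertices, the \emph{side vertices}, have
  degree~3.  To \emph{cover} a side with $k\geq1$ side vertices, we attach
  a new rectangle along this whole side and join every sixth side vertex
  by a perpendicular edge to a new vertex on the far side of the new
  rectangle.  Each new face has four convex and at most five flat corners.
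  The covered side is replaced by one with $\lfloor k/6\rfloor$ side
  vertices, and the two adjacent sides gain one side vertex each.  In
  particular, at least two sides have side vertices at any time.  Hence
  the two corners of the covered side do not lie on a common link, and all
  added paths are ears.

  Covering a side with $k\ge4$ reduces the number of outer vertices.  We
  repeat this until each side has at most three side vertices.  Then we
  cover the top and the bottom, which leaves at most five side vertices on
  the left and on the right, and finally we cover the left and the right.
  Sides without side vertices are skipped.  In the end only the top and
  the bottom have side vertices, at most two each.
\end{proof}

\subsubsection{Putting Things Together}

Let $N$ be a network as in Lemma~\ref{lem:circulation}, and let $N'$ be
obtained from it by replacing every 1-edge by a filter.  Lay out $N'$ with
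scaling factor~4 and add the frame to the grid graph.  Subdivide every
active side twice if it is crossed by a wide edge, and once otherwise.  On
each pump, choose a wire cell whose center has a coordinate congruent to
$2$ modulo~$4$, and turn it into a pump cell for the direction of the
pump.  Such a cell is straight, its two lateral neighbors are idle, and no
two pump cells share a lateral neighbor.  Call the resulting plane graph
$G(N)$.

The graph $G(N)$ is 4-plane.  The two paths and two edges in a pump cell
are ears when added in the stated order, so $G(N)$ is a subdivision of a
3-connected graph.  The cells of the nodes $K$ and $K'$ have nine
vertices, and all other faces inside the grid have at most eight.  By
Lemma~\ref{lem:frame}, no face of $G(N)$ has more than nine vertices.

\begin{theorem}
  \label{thm:turn-regular}
  It is NP-complete to decide whether a biconnected 4-plane graph has a
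  turn-regular rectilinear representation, even if every face has at most
  nine vertices.
\end{theorem}
\begin{proof}
  A representation is a certificate that can be checked in polynomial
  time.  We show that $G(N)$ has a turn-regular rectilinear representation
  if and only if $N$ has a circulation.

  Assume that such a representation is given.  Define the flow that leaves
  a cell through an active side as the sum of the turns that the
  subdivision vertices of this side have inside the cell.  By (R1), the
  neighboring cell sees the opposite value.  In a node cell or wire cell
  other than a pump cell, the four grid vertices have degree~4 and
  contribute turn~$4$, so flow is conserved by (R2).  By
  Lemma~\ref{lem:pump}, every pump cell passes on exactly one unit in its
  direction.  We thus obtain a circulation of $N'$.

  Suppose that a node $K$ of a filter is critical; the case of $K'$ is
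  symmetric.  Then $K$ receives one unit from the pump and one from $Q$,
  and it sends one unit to $P$ and one through the wide edge.  The two
  vertices on the wide side therefore have turns $0$ and $1$ in some
  order.  Read the non-flat corners of the cell in cyclic order, starting
  on the side of the pump.  The four sides contribute $\w{R}$, $\w{C}$,
  $\w{R}$, $\w{C}$, and each is followed by a convex grid vertex.  This is
  the sequence $\w{RCCCRCCC}$, which contradicts turn-regularity.  Hence
  no node is critical.  By Lemma~\ref{lem:filter} every filter transports
  $-1$ or $1$, and we obtain a circulation of $N$.

  Conversely, take a circulation of $N$.  By Lemma~\ref{lem:filter} it
  extends to a circulation of $N'$ in which each wide edge carries $0$
  or~$2$.  If $\varphi$ units leave a cell through an active side, give
  the subdivision vertex of this side turn $\varphi$ in the cell; on a
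  wide side give both vertices turn $\varphi/2$.  Use
  Lemma~\ref{lem:pump} for the pump cells and their lateral neighbors, and
  take all remaining turns from the drawing of the grid with its frame.
  Then (R1) and (R2) hold.

  It remains to exclude kitty corners.  The outer face has no convex
  corner.  The faces of the frame, of the idle cells, and of the pump
  cells have at most one reflex corner each.  Any other cell without a
  wide side has at most seven vertices, so it is turn-regular by
  Lemma~\ref{lem:small-face}.  Now consider a cell with a wide side.  If
  the two vertices on this side are flat, the cell has at most seven
  non-flat corners.  If they are reflex, it has two consecutive reflex
  corners.  If they are convex, then together with the two adjacent grid
  vertices it has four consecutive convex corners.  In none of these cases
  do we get the sequence of Lemma~\ref{lem:small-face}.
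\end{proof}

\begin{theorem}
  \label{thm:variable}
  The problem of Theorem~\ref{thm:turn-regular} remains NP-complete if the
  embedding may be chosen freely, even for subdivisions of 3-connected
  graphs.
\end{theorem}
\begin{proof}
  Up to reflection, only the outer face of $G(N)$ can be changed.  The
  first half of the previous proof uses (R2) only for the faces in node
  cells, wire cells, and lateral neighbors of pump cells.  Each of these
  faces either has four degree-4 vertices and at most five other vertices,
  or it has at most two vertices of degree~2.  Its turns thus sum to at
  least~$-2$, and it cannot be the outer face.  Hence the argument applies
  to every embedding.
\end{proof}

The graph $G(N)$ always has a turn-regular representation with bends, by
Theorem~\ref{thm:existence} below.  An approximation algorithm would have
to find one without bends whenever this is possible.

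\begin{corollary}
  Unless $\mathrm{P}=\mathrm{NP}$, the minimum number of bends in a
  turn-regular representation cannot be approximated within any factor in
  polynomial time, whether or not the embedding is fixed.
\end{corollary}

\subsection{Switch-Regular Upward Embeddings}
\label{sec:switch-regular}

For the second reduction we lay out $N$ itself, without filters.  Direct
all horizontal sides of the grid to the east and all vertical sides to the
north.  Every cell then has two switches, at its south-west and north-east
corners.  They are small, except possibly at the source and the sink of
the whole grid.  We read all label sequences clockwise around the cell.

\subsubsection{Gadget Constructions}

\paragraph{Zigzags}

Replace every active side $u\to v$ by a path $u\to x\leftarrow y\to v$.
By (U1), each of $x$ and $y$ is large in exactly one of the two incident
cells.  So a cell sees one of the \emph{states} $\w{SS}$, $\w{LL}$,
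$\w{LS}$, $\w{SL}$ on this side.  The other cell reads the side in the
opposite direction and with opposite labels, so it sees $\w{LL}$,
$\w{SS}$, $\w{LS}$, $\w{SL}$, respectively.  We let the flow leaving the
cell be $1$ for $\w{SS}$, $-1$ for $\w{LL}$, and $0$ for the two
\emph{zero states} $\w{LS}$ and $\w{SL}$.  For node cells and wire cells,
(U2) says precisely that flow is conserved.

The two zero states need some care, since switch-regularity couples them
along a wire.  A \emph{step} consists of a wire cell whose west and north
sides are active and, directly above it, a wire cell whose south and east
sides are active.

\begin{lemma}
  \label{lem:wires}
  \begin{compactenum}[(i)]
  \item A wire cell with nonzero flow is switch-regular.
  \item If an edge without flow contains a step, then any zero states on
    its first and last active side extend to zero states on its other
    active sides such that all its wire cells are switch-regular.
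  \item For any conserved flow at a node cell with two or three active
    sides, the zero states on the sides without flow can be chosen such
    that the cell is switch-regular.
  \end{compactenum}
\end{lemma}
\begin{proof}
  A wire cell has six switches.  If its flow is nonzero, the two large
  ones are consecutive, which gives~(i).

  Now let the flow be zero.  If the active sides are west and north, or
  east and south, the sequence is $\w{S}\,\alpha\,\beta\,\w{S}$, where
  $\alpha$ and $\beta$ are the states of the two sides in this order.  The
  large switches are opposite only for $\alpha=\w{LS}$, $\beta=\w{SL}$.
  For all other pairs of sides the sequence is
  $\w{S}\,\alpha\,\w{S}\,\beta$, and the large switches are opposite only
  for $\alpha=\beta$.  In both cases each zero state on one side is
  compatible with some zero state on the other.  We can therefore extend
  the given states from both ends of the edge up to the step.  The common
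  side of the two cells of the step plays the role of $\beta$ in both.
  Giving it the state $\w{LS}$ makes both cells switch-regular.  This
  proves~(ii), and the same analysis proves~(iii) for two active sides.

  With three active sides the sequence is
  $\w{S}\,\alpha\,\beta\,\w{S}\,\gamma$.  If there is no flow, choose
  $\alpha=\beta=\w{SL}$ and $\gamma=\w{LS}$, which gives $\w{SSLSLSLS}$.
  Otherwise one side has state $\w{LL}$, one has state $\w{SS}$, and the
  third has no flow.  In the cyclic sequence the third side is separated
  from the side with state $\w{LL}$ by at most one $\w{S}$.  Put its large
  switch at the end facing that side.  Then only one run of $\w{S}$ is
  longer than~1.
\end{proof}

\paragraph{Bumps}

Consider a straight horizontal wire cell with two idle cells above it.
Subdivide its north side by $p,m,q$ from west to east.  Add an edge from
$m$ to a new vertex on the north side of the cell above; it splits that
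cell into two faces with two switches each.  For a \emph{source bump}, add
a vertex $b$ with edges $b\to p$ and $b\to q$ inside the wire cell.  For a
\emph{sink bump}, use the edges $p\to b$ and $q\to b$ instead.  The face
$b,p,m,q$ has only two switches, so both are small, and $b$ is large in
the wire cell.  Consequently the north side contributes $\w{SL}$ to the
wire cell for a source bump and $\w{LS}$ for a sink bump.  In both cases
(U2) still expresses flow conservation.

\begin{lemma}
  \label{lem:bumps}
  Two adjacent wire cells with source bumps are both switch-regular if and
  only if the flow through them is nonzero.  A wire cell with a sink bump
  and nonzero flow is switch-regular if and only if the flow goes from
  west to east.
\end{lemma}
\begin{proof}
  Let $\alpha$ and $\gamma$ be the states of the west and east side.  With
  a source bump the sequence is $\w{S}\,\alpha\,\w{SL}\,\w{S}\,\gamma$.
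  The six possibilities are as follows.
  \begin{center}
    \begin{tabular}{cccc@{\qquad}cccc}
      $\alpha$ & $\gamma$ & sequence & regular &
      $\alpha$ & $\gamma$ & sequence & regular\\ \hline
      $\w{LL}$ & $\w{SS}$ & $\w{SLLSLSSS}$ & yes &
      $\w{LS}$ & $\w{LS}$ & $\w{SLSSLSLS}$ & no\\
      $\w{SS}$ & $\w{LL}$ & $\w{SSSSLSLL}$ & yes &
      $\w{LS}$ & $\w{SL}$ & $\w{SLSSLSSL}$ & no\\
      $\w{SL}$ & $\w{LS}$ & $\w{SSLSLSLS}$ & yes &
      $\w{SL}$ & $\w{SL}$ & $\w{SSLSLSSL}$ & no
    \end{tabular}
  \end{center}
  Thus nonzero flow is always regular.  With zero flow, the western of two
  adjacent cells needs the state $\w{LS}$ on their common side, and the
  eastern one needs $\w{SL}$.  This is impossible, as both see the same
  zero state.

  With a sink bump, flow from west to east gives $\w{SLLLSSSS}$, which is
  regular.  The opposite flow gives $\w{SSSLSSLL}$, which is not.
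\end{proof}

\subsubsection{Putting Things Together}

Scale the drawing of $N$ by a sufficiently large constant.  Then every
edge passes through a large square that meets nothing else, and inside
this square we reroute it as follows.  A free edge receives a step.  A
1-edge receives two consecutive straight horizontal cells, which get
source bumps.  A pump receives three consecutive straight horizontal cells
that it traverses from west to east; the first two get source bumps and
the third a sink bump.  We keep the two cells above each bump idle.  Call
the resulting plane digraph $D(N)$.

The digraph $D(N)$ is bimodal.  It is acyclic, since every edge that is
not incident to a source or a sink points east or north.  Each face has at
most eight switches.  The edge at $m$ and the path $pbq$ of a bump are
ears, so $D(N)$ is a subdivision of a 3-connected graph.

\begin{theorem}
  \label{thm:switch-regular}
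  It is NP-complete to decide whether a biconnected plane digraph has a
  switch-regular upward embedding, even if every face has at most eight
  switches.  The problem remains NP-complete if the planar embedding may
  be chosen freely.  If the planar embedding is fixed and every face has
  at most six switches, it can be solved in polynomial time.
\end{theorem}
\begin{proof}
  Membership in NP is clear.  A switch-regular upward embedding of $D(N)$
  defines a flow on $N$ with values in $\{-1,0,1\}$ that is conserved at
  all nodes.  By Lemma~\ref{lem:bumps} it is nonzero on the 1-edges and
  equal to~$1$ on the pumps, so it is a circulation.

  Conversely, a circulation determines the states of all active sides with
  nonzero flow.  Choose the zero states first at the node cells and then
  along the free edges without flow, using Lemma~\ref{lem:wires}.  Make
  the tip of each bump large in its wire cell, and make the source and the
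  sink of the grid large in the outer face.  Then (U1) and (U2) hold.  The
  node cells and wire cells are switch-regular by Lemmas~\ref{lem:wires}
  and~\ref{lem:bumps}.  All other faces have two switches.

  If the planar embedding is free, only the outer face can change, up to
  reflection.  The source of the grid is incident only to faces with two
  switches.  By (U2), the face containing its large switch is the outer
  face.  The same holds for the sink of the grid.  The only face incident
  to both is the original outer face, so there is no choice after all.

  For six switches we adapt the flow approach
  of~\cite{bdlm94,bbddgkpr22}.  Reject the input unless it is acyclic and
  bimodal, and try each of the constantly many switch-regular labelings of
  the outer face that are compatible with (U1) and (U2).  Every source or
  sink that has no large switch yet must send one unit through one of its
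  switches to an inner face, and an inner face with $2k$ switches must
  receive $k-1$ units.  In a face with six switches, lead each of the
  three pairs of opposite switches through a common arc of capacity~1.
  The integral solutions of this flow problem are exactly the
  switch-regular extensions of the labeling.
\end{proof}

\section{Turn-Regular Representations with Bends}
\label{sec:existence}

We now show that bends make turn-regularity attainable for all biconnected
4-planar graphs.  Subdividing an edge by a vertex with two flat corners
does not affect turn-regularity.  We therefore suppress the vertices of
degree~2 and work with loopless multigraphs whose vertices have degree $3$
or~$4$.

All bends of an edge will go in the same direction.  We can then describe
them by the \emph{rotation} $\rot_f(e)$, the sum of the turns that the
bends of $e$ have in the incident face $f$.  The two rotations of an edge
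sum to~$0$.  We traverse each face such that it lies to our right, so
every edge is traversed once in each direction.

\subsection{Winding around a Peripheral Cycle}

A cycle $Z$ of $G$ is \emph{peripheral} if no edge outside $Z$ has both
ends on $Z$ and $G-V(Z)$ is nonempty and connected.

\begin{lemma}
  \label{lem:peripheral}
  Let $G$ be a biconnected loopless plane multigraph with $n$ vertices,
  all of degree $3$ or $4$, whose outer face is bounded by a peripheral
  cycle $Z$.  Then $G$ has a turn-regular representation with $O(n^2)$
  bends per edge.  In its outer face, all degree-3 vertices are flat and
  all bends are reflex.
\end{lemma}
\begin{proof}
  We start with a representation in which only the outer face $f_0$ is
  known to be turn-regular.  Give each degree-3 vertex one flat corner,
  placed in $f_0$ if the vertex lies on $Z$, and make all other corners at
  vertices convex.  For each edge $e$ of $Z$, let $\rot_{f_0}(e)$ be the
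  negative of the turn in $f_0$ at the vertex where its traversal starts.
  Then decrease the rotation of one edge of $Z$ by~$4$.  The turns in
  $f_0$ now sum to~$-4$, and every convex corner is directly followed by a
  reflex one.  Hence the turns on any boundary path sum to at most~$1$,
  and $f_0$ is turn-regular.

  The inner faces induce a connected subgraph of the dual.  Take a rooted
  spanning tree of it, and give rotation~$0$ to the inner edges of $G$
  that do not correspond to tree edges.  Going from the leaves to the
  root, choose the remaining rotations such that (R2) holds in every inner
  face except the root.  By Euler's formula it then holds in the root as
  well.  All rotations have absolute value at most some $B\in O(n)$.

  Next, contract $Z$ to a single vertex $s$ and call the result $G'$.  Its
  faces correspond to the inner faces of $G$.  It has no loops, since $Z$
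  has no chords.  It is biconnected, because $G'-s$ is connected and any
  other cutvertex would be a cutvertex of $G$.  Let $t$ be a neighbor of
  $s$ and let $\pi$ be an $st$-numbering of $G'$ with $\pi(s)=0$.  That
  is, $\pi$ numbers the vertices consecutively, $s$ comes first, $t$ comes
  last, and every other vertex has a smaller and a larger neighbor.  It is
  well known that such a numbering exists and that each face of $G'$ is
  bounded by two increasing paths with common ends~\cite{lec67,tt86}.  Set
  $\pi=0$ on $Z$.  A face of $G'$ passes through $s$ at most once, and if
  it does, then $s$ is its minimum.  So the boundary of each inner face of
  $G$ consists of a strictly increasing path, a strictly decreasing path,
  and possibly a path in $Z$, in this order.

  For each face $f$ and each edge $e$ that is traversed from $u$ to $v$ in
  $f$, add
  \[
    (B+1)\,\bigl(\pi(v)-\pi(u)\bigr)
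  \]
  to $\rot_f(e)$.  The two rotations of an edge still sum to~$0$.  The
  additions cancel around each face, and the edges of $Z$ are unchanged.
  We thus have an orthogonal representation with $O(n^2)$ bends per edge
  and the same outer face as before.

  Let $f$ be an inner face.  The edges on its increasing path and on $Z$
  have nonnegative rotation in $f$, and no vertex is reflex.  So all
  reflex corners of $f$ lie on the decreasing path, where every edge has
  at least one reflex bend and no convex bend.  Between two consecutive
  reflex corners of this path there is at most one convex corner.  For any
  two reflex corners, the turns strictly between them therefore sum to at
  most~$1$ along the decreasing path and to at least~$5$ the other way
  around.  They are not kitty corners.
\end{proof}

\subsection{Choosing the Outer Face}

By a theorem of Tutte~\cite{t63}, every face of a simple 3-connected plane
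graph is bounded by a peripheral cycle.  In a biconnected graph we look
for a suitable face in a leaf of its decomposition into triconnected
components.

\begin{theorem}
  \label{thm:existence}
  Every biconnected 4-planar graph has a turn-regular orthogonal
  representation with $O(n^2)$ bends per edge, and one can be computed in
  polynomial time.  Any planar rotation system can be prescribed.  For a
  subdivision of a 3-connected graph, the outer face can be prescribed as
  well.
\end{theorem}
\begin{proof}
  A cycle can be drawn as a rectangle.  Otherwise, fix a planar rotation
  system, suppress the vertices of degree~2, and call the resulting
  multigraph~$G$.  If $G$ is simple and 3-connected,
  Lemma~\ref{lem:peripheral} applies to every choice of the outer face.

  If $G$ has only two vertices, let $e_1,\dots,e_k$ with $k\in\{3,4\}$ be
  its edges in cyclic order.  Make the vertices convex in all inner faces,
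  and give $e_i$ rotation $k+1-2i$ in the face that it shares with
  $e_{i+1}$, where $e_{k+1}=e_1$ and the face between $e_k$ and $e_1$ is
  the outer one.  This satisfies (R1) and (R2).  The reflex corners of
  each inner face are consecutive, and the outer face has at most two
  convex corners, so there are no kitty corners.

  In all other cases, consider the decomposition of $G$ into triconnected
  components~\cite{ht73}.  It is a tree with at least two nodes.  Each
  node is a cycle, a bundle of parallel edges, or a simple 3-connected
  graph, and no two bundles are adjacent.  Let $H$ be a leaf, and let $uv$
  be the virtual edge of $H$ that stands for the rest of $G$.  As $G$ has
  no vertex of degree~2, $H$ is not a cycle.

  Assume that $H$ is 3-connected.  Embed it by drawing $uv$ along a path
  through the rest of $G$.  Since $H-u$ is biconnected, some face of $H$
  is not incident to $u$.  Its boundary $Z$ is peripheral in $H$.  Every
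  component of $G-V(H)$ is adjacent to both $u$ and $v$, and every edge of
  $G$ outside $H$ with both ends in $H$ joins $u$ and $v$.  As $u$ is not
  on $Z$, the cycle $Z$ also bounds a face of $G$ and is peripheral in
  $G$.  We choose this face as the outer face and apply
  Lemma~\ref{lem:peripheral}.

  Finally, assume that $H$ is a bundle.  It has two or three real edges.
  Its neighbor in the tree is not a bundle, so $G-\{u,v\}$ is nonempty and
  connected, and $G$ has no further edge between $u$ and $v$.  Hence the
  real edges are consecutive around $u$ and $v$.  If there are two, they
  bound a face and form a peripheral cycle, and we are done.

  If there are three, say $e_1,e_2,e_3$ in this order, apply
  Lemma~\ref{lem:peripheral} to $G-e_2$ with the outer face bounded by
  $e_1$ and $e_3$.  In this face $u$ and $v$ are flat, and $e_1$ and $e_3$
  have rotations $\rho_1,\rho_3\le0$ with $\rho_1+\rho_3=-4$.  Reinsert
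  $e_2$, splitting both flat corners into convex ones.  Let the face
  between $e_2$ and $e_3$ be an inner face, and give $e_2$ rotation
  $2-\rho_3$ in it.  The turns sum to $4$ in this face and to
  $2+\rho_1-(2-\rho_3)=-4$ in the new outer face.  The reflex corners of
  the new inner face are consecutive, and the outer face has only two
  convex corners.  So both faces are turn-regular.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have located the exact face size at which turn-regularity and
switch-regularity become hard to achieve: nine vertices for rectilinear
representations, and eight switches for upward embeddings.  In both cases
the reason is that two regular faces can forbid zero flow while allowing
one unit in either direction.  With bends, every biconnected 4-planar
graph has a turn-regular representation.

Our construction uses up to $O(n^2)$ bends per edge, and we do not know
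whether a constant number always suffices.  It also relies on the freedom
to choose the outer face.  How hard is it to decide whether a turn-regular
representation with arbitrarily many bends exists if the outer face is
prescribed, or if the graph has cutvertices?

\end{document}
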